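\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}

\title[Supercooled Stefan problem with common noise]{Uniqueness for the supercooled Stefan problem with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-dimensional supercooled Stefan problem with common noise in its probabilistic form, a conditional McKean--Vlasov equation with feedback through hitting times. Its solutions may jump, and global uniqueness has been open outside the regime where the feedback is too weak to cause jumps. For non-degenerate noises we prove that a strong physical solution exists and is pathwise unique for all time. This holds for every feedback strength, every initial law and every Lipschitz drift. When the drift does not depend on the position, uniqueness holds path by path. As a consequence, the full sequence of finite particle systems converges in probability. The proof is a generalized coupling: we add drifts to the common noise that make solutions comparable, and we remove them by Girsanov's theorem.
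\end{abstract}

\maketitle

\section{Introduction}

Mean-field systems that interact through hitting times have received much attention over the last decade. They describe cascades of spikes among neurons \cite{DIRT}, cascades of defaults among banks \cite{HLS,NS}, and the freezing of a supercooled liquid \cite{DNS}. A particle that reaches a threshold moves all the others towards it. In the mean-field limit, a positive fraction of the population can therefore reach the threshold in a single instant.

Much of the theory assumes that the particles are driven by independent noises. Ledger and S{\o}jmark \cite{LS1} added a noise shared by the whole population. This leads to the equation
\begin{equation}\label{eq:main}
\begin{cases}
X_t=\xi+\displaystyle\int_0^t b(s,X_s)\,ds+Z_t+w_t-\Lambda_t,\\[4pt]
\tau=\inf\{t\ge 0: X_t\le 0\},\qquad \Lambda_t=\alpha\,\bP(\tau\le t),
\end{cases}
\end{equation}
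where
\[
Z_t=\int_0^t\sigma(s)\,dB_s,\qquad w_t=\int_0^t\rho(s)\,dW_s .
\]
The initial position $\xi$, the individual Brownian motion $B$ and the common Brownian motion $W$ are independent. The probability $\bP$ averages over $(\xi,B)$ only, so the loss process $\Lambda$ is random. Formally, the conditional density $V$ of the surviving particles satisfies
\[
dV=\big(\tfrac12(\sigma^2+\rho^2)\partial_x^2V-\partial_x(bV)\big)dt-\rho\,\partial_xV\,dW+\partial_xV\,d\Lambda,\qquad V(t,0)=0,
\]
with $\Lambda_t=\alpha(1-\int_0^\infty V(t,x)\,dx)$. For $b=0$ this is the supercooled Stefan problem with transport noise \cite{LS3}, seen from the freezing front.

Equation \eqref{eq:main} does not determine the size $\Delta\Lambda_t=\Lambda_t-\Lambda_{t-}$ of a jump. The rule inherited from the particle system \cite{DIRT,HLS} is $\Delta\Lambda_t=J_t$, where
\begin{equation}\label{eq:J}
J_t:=\inf\big\{x>0:\ \alpha\,\bP(\tau\ge t,\ X_{t-}\le x)<x\big\}.
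\end{equation}
Solutions that obey this rule are called physical. The basic question is whether there is only one of them.

Without common noise and with $b=0$, Delarue, Nadtochiy and Shkolnikov \cite{DNS} proved uniqueness for bounded initial densities that change monotonicity finitely often on compact sets. Larger classes of initial data are treated by Mustapha and Shkolnikov \cite{MS} and by Mu\~noz \cite{Mu}. These works rely on a fine analysis of the density and the free boundary near singular times. With common noise the boundary is as rough as a Brownian path, and much less is known. In \cite{LS1}, global solutions are obtained as limit points of the particle system, but they are not shown to be functions of $W$. Strong solutions have been constructed under restrictions on the coefficients \cite{HPRRS,LS3}. To our knowledge, global uniqueness has been proved only in the weak feedback regime of \cite{LS2}, where the initial density is bounded by a constant smaller than $1/\alpha$ and no jump occurs. The general case is left open in these papers, and we settle it here.

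Let $\cM$ be the set of non-decreasing right-continuous functions $\ell:[0,\infty)\to[0,\alpha]$. We use the conventions $\ell_{0-}=0$ and $X_{0-}=\xi$. The letters $\PP$ and $\EE$ refer to the space that carries $W$, while $(\xi,B)$ lives on a separate space with probability $\bP$.

\begin{definition}\label{def:sol}
Fix a continuous path $w$ with $w_0=0$. A function $\Lambda\in\cM$ is a \textbf{solution along $w$} if \eqref{eq:main} holds. It is \textbf{admissible} if $\Delta\Lambda_t\le J_t$ for all $t\ge0$, and \textbf{physical} if $\Delta\Lambda_t=J_t$ for all $t\ge 0$.

A \textbf{weak solution} consists of a filtered probability space $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions, an $(\cF_t)$-Brownian motion $W$, and an adapted process $\Lambda$ that is almost surely a solution along $w=\int_0^\cdot\rho\,dW$. It is admissible, or physical, if almost all its paths are. It is \textbf{strong} if $\Lambda$ is adapted to the augmented filtration of $W$.
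\end{definition}

On the product space, $\Lambda_t/\alpha$ is the conditional probability of $\{\tau\le t\}$ given $(W,\Lambda)$. Thus a weak solution may contain randomness other than $W$, as do the relaxed solutions of \cite{LS1}.

\subsection{Well-posedness of the physical solution}

\begin{theorem}\label{thm:main}
Assume the following.

$\mathbf{H_1}$ The constant $\alpha$ is positive, and $\xi$ has an arbitrary law $\mu$ on $[0,\infty)$.

$\mathbf{H_2}$ The drift $b:[0,\infty)\times\R\to\R$ is measurable, $\sup_t|b(t,0)|<\infty$, and for some $\lambda\ge0$,
\[
|b(t,x)-b(t,x')|\le\lambda|x-x'|,\qquad t\ge0,\quad x,x'\in\R .
\]

$\mathbf{H_3}$ The functions $\sigma$ and $\rho$ are measurable and take values in $[c_0,c_0^{-1}]$ for some $c_0>0$.

Then:
\begin{enumerate}
\item[(i)] Equation \eqref{eq:main} has a strong physical solution.
\item[(ii)] Two admissible weak solutions on the same filtered space, with the same $W$, are indistinguishable. Consequently every admissible weak solution is strong and physical, and the law of $(W,\Lambda)$ is unique.
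\item[(iii)] If $b$ does not depend on $x$, then for almost every path $w$ there is exactly one admissible solution along $w$. It is physical, and it is the smallest solution along $w$.
\end{enumerate}
\end{theorem}

Nothing relates $\alpha$ to $\mu$. The initial law may have atoms, or a density that oscillates arbitrarily around the critical value $1/\alpha$. We know of no uniqueness theorem of this generality for $\rho=0$. The drift may be mean reverting, as in $b(t,x)=-x$. In that case a larger loss in the past can leave a particle at a higher position later, so the monotonicity used in \cite{CRS,HPRRS} to construct minimal solutions is lost.

\begin{remark}
The lower bound on $\rho$ is essential to the proof, and we claim nothing for $\rho=0$. We do not treat volatilities that depend on the position, or drifts that depend on the conditional law. For a drift that depends on $x$, uniqueness is proved among adapted solutions only.
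\end{remark}

\subsection{Convergence of the particle system}
Let $W,B^1,B^2,\dots$ be independent $(\cF_t)$-Brownian motions, put $Z^i=\int_0^\cdot\sigma\,dB^i$, and let $\xi^{N,1},\dots,\xi^{N,N}\ge0$ be $\cF_0$-measurable. The particle system is
\begin{equation}\label{eq:particles}
X^i_t=\xi^{N,i}+\int_0^tb(s,X^i_s)\,ds+Z^i_t+w_t-\Lambda^N_t,\qquad
\Lambda^N_t=\frac{\alpha}{N}\,\#\{i:\tau^i\le t\},
\end{equation}
where $\tau^i=\inf\{t\ge0:X^i_t\le0\}$. Cascades are resolved by the rule
\begin{equation}\label{eq:cascade}
\Delta\Lambda^N_t=\frac{\alpha}{N}\min\Big\{k\in\{0,\dots,N\}:\ \#\{i:\tau^i\ge t,\ X^i_{t-}\le \alpha k/N\}\le k\Big\}.
\end{equation}
Proceeding from one absorption time to the next gives a unique adapted solution.

\begin{theorem}\label{thm:chaos}
Assume $\mathbf{H_1}$--$\mathbf{H_3}$, and let $\Lambda$ be the solution of Theorem \ref{thm:main} driven by $W$. If $\frac1N\sum_i\delta_{\xi^{N,i}}\to\mu$ weakly in probability, then for every $T>0$,
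\begin{equation}\label{eq:conv}
\EE\int_0^T|\Lambda^N_t-\Lambda_t|\,dt\longrightarrow0 .
\end{equation}
The same conclusion holds if $\Lambda^N$ is instead the solution of Theorem \ref{thm:main} driven by $W$ with initial law $\mu_N$, and $\mu_N\to\mu$ weakly.
\end{theorem}

Let $\bar X^i$ solve the first equation in \eqref{eq:particles} with $\Lambda$ in place of $\Lambda^N$. By Gronwall's lemma, \eqref{eq:conv} gives $\EE\max_{i\le N}\int_0^T|X^i_t-\bar X^i_t|\,dt\to0$. For independent initial positions with law $\mu$, the $\bar X^i$ are conditionally independent copies of $X$ given $W$. This is conditional propagation of chaos along the full sequence, where \cite{LS1} gave convergence in law along subsequences.

\subsection{Plan of the paper}
Section \ref{sec:wp} proves Theorem \ref{thm:main}, and Section \ref{sec:chaos} proves Theorem \ref{thm:chaos}. Two auxiliary facts, on least solutions and on the size of jumps, are proved in the appendices. Apart from textbook results, the paper is self-contained. Hypotheses $\mathbf{H_1}$--$\mathbf{H_3}$ are in force throughout.

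\section{Well-posedness of physical solutions}\label{sec:wp}

Our method comes from the generalized coupling argument of Kulik and Scheutzow \cite{KuS}, as used by Han \cite{Han} for stochastic heat equations with H\"older coefficients. See \cite{BM,Han2} for later work on weak uniqueness for such equations. In that argument, an arbitrary solution is compared with a known one through a third process that carries an extra drift. The drift makes a pathwise estimate possible, and Girsanov's theorem controls its effect on the law. We apply this scheme to the common noise. Changes of measure on a common noise were also used to restore uniqueness in mean-field games \cite{FT,Del}.

Three difficulties are specific to \eqref{eq:main}.
\begin{enumerate}
\item A small perturbation can trigger a macroscopic jump, so we have no contraction estimate. We use the control to order solutions instead. When $b$ depends on $x$, even the order has to be created. Given $w$ and $\Lambda$, we pull the common noise towards the loss process by setting
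\begin{equation}\label{eq:y}
y_t=w_t+\lambda\int_0^t(\Lambda_s-y_s)\,ds .
\end{equation}
Written in terms of $y$, the equation is monotone.

\item Two solutions become ordered if one of them is driven by $y-\epsilon$ instead of $y$. A constant shift is not a Cameron--Martin direction, so it must be built up over a time $t$. For a general initial law our estimate needs a shift of order $\sqrt t$, whose cost in total variation does not tend to zero. We show that its effect on each fixed functional vanishes nonetheless, by Blumenthal's zero-one law.

\item Removing the control in \eqref{eq:y} by Girsanov's theorem gives only uniqueness in law. For pathwise uniqueness we combine monotonicity with the Hardy--Littlewood maximal inequality. This use of maximal functions is inspired by \cite{CDL,CJ}.
\end{enumerate}\subsection{Preliminaries}

\subsubsection{The controlled equation}
An \emph{input} is a pair $(\zeta,y)$, where $\zeta$ is a continuous real process under a probability $\bP$ and $y$ is a deterministic continuous path. We do not require $y_0=0$. For $\ell\in\cM$, put $v=\ell-y$ and let $X$ be the unique pathwise solution of
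\begin{equation}\label{eq:ctrl}
X_t=\zeta_t-v_t+I_t,\qquad I_t=\int_0^t\big(b(s,X_s)-\lambda v_s\big)\,ds .
\end{equation}
Set $X_{t-}=X_t+\Delta\ell_t$ for $t\ge 0$, and define
\[
\tau=\inf\{t\ge0:X_t\le0\},\qquad \Gamma[\ell]_t=\alpha\,\bP(\tau\le t).
\]
Then $\Gamma$ maps $\cM$ into $\cM$. A \emph{solution for $(\zeta,y)$} is a fixed point $\Lambda$ of $\Gamma$. It is \emph{admissible} if $\Delta\Lambda_t\le J_t$ for all $t$, with $J_t$ as in \eqref{eq:J}. These notions depend on $\zeta$ only through its law. When $\zeta$ is not mentioned, we mean $\zeta=\xi+Z$.

If $y$ is given by \eqref{eq:y} and $v=\Lambda-y$, then $-v_t-\lambda\int_0^tv_s\,ds=w_t-\Lambda_t$. The processes $X$ in \eqref{eq:main} and \eqref{eq:ctrl} therefore coincide. Hence $\Lambda$ is an admissible solution along $w$ if and only if it is an admissible solution for this $y$.

Every solution satisfies $\Lambda_{t-}=\alpha\bP(\tau<t)$. Substituting $x=z-\Lambda_{t-}$ in \eqref{eq:J}, we see that a solution is admissible if and only if
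\begin{equation}\label{eq:adm}
z\le\alpha\,\bP\big(\tau<t\ \text{ or }\ X_t+\Lambda_t\le z\big)\qquad\text{for all }t\ge0,\ z\in[\Lambda_{t-},\Lambda_t].
\end{equation}
The endpoint $z=\Lambda_t$ is included because the right side is non-decreasing in $z$.

The next lemma explains the term $-\lambda v$ in \eqref{eq:ctrl}. Primes refer to a second input and a second element of $\cM$.

\begin{lemma}\label{lem:ode}
If $\zeta$ and $\zeta'$ are defined on the same space, then
\[
X'_t-X_t\le v_t-v'_t+|\zeta_t-\zeta'_t|+\lambda e^{\lambda t}\int_0^t\big(|\zeta_s-\zeta'_s|+2(v_s-v'_s)^+\big)\,ds .
\]
In particular, for a fixed input, $\ell\le\ell'$ implies $\Gamma[\ell]\le\Gamma[\ell']$.
\end{lemma}

\begin{proof}
The function $D=I'-I$ is absolutely continuous and $D_0=0$. By $\mathbf{H_2}$, almost everywhere,
\[
\dot D\le\lambda\big(|D|+|\zeta-\zeta'|+|v-v'|\big)+\lambda(v-v')=\lambda|D|+\lambda|\zeta-\zeta'|+2\lambda(v-v')^+ .
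\]
Apply Gronwall's lemma to $D^+$, and insert the result in \eqref{eq:ctrl}.
\end{proof}

\begin{lemma}\label{lem:least}
Every input has a least solution, and this solution is admissible.
\end{lemma}

The proof is in Appendix \ref{app:least}. For $\zeta=\xi+Z$ we denote the least solution by $\Phi(y)$.

\subsubsection{The comparison estimate}
Comparison arguments for \eqref{eq:main} appear in \cite{LS2,CRS}. We need a version that tolerates an exceptional set of particles and an initial period without order.

\begin{proposition}\label{prop:comp}
Let $\Lambda$ be an admissible solution for $(\zeta,y)$ and let $\Lambda'$ be a solution for $(\zeta',y')$, with $\zeta$ and $\zeta'$ on the same space. Let $0\le t_0\le T$ and $\eta\ge0$. Suppose that, outside an event $\mathsf E$,
\[
\sup_{s\le T}|\zeta_s-\zeta'_s|\le\eta,\qquad\text{and}\qquad \tau<t_0\ \Longrightarrow\ \tau'\le t_0 .
\]
Put
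\[
m=\alpha\bP(\mathsf E),\qquad R=\eta+\lambda e^{\lambda T}\Big(T\eta+2\int_0^{t_0}(v_s-v'_s)^+ds\Big).
\]
If $y-y'\ge\epsilon$ on $[t_0,T]$ for some $\epsilon>m+R$, then $\Lambda\le\Lambda'+m$ on $[t_0,T]$.
\end{proposition}

\begin{proof}
Fix $c\in(m,\epsilon-R)$. Suppose that $\Lambda_t>\Lambda'_t+c$ for some $t\in[t_0,T]$, and let $t_*$ be the infimum of such times. By right-continuity,
\[
z:=\Lambda'_{t_*}+c\le\Lambda_{t_*}.
\]
On $[t_0,t_*)$ we have $v-v'\le c-\epsilon<-R$. Lemma \ref{lem:ode} therefore gives, outside $\mathsf E$,
\begin{equation}\label{eq:order}
X'_s\le X_s+\Lambda_s-\Lambda'_s-\epsilon+R,\qquad s\in[t_0,t_*].
\end{equation}
In particular $X'\le X$ on $[t_0,t_*)$. Together with the hypothesis at $t_0$, this shows that $\tau<t_*$ implies $\tau'\le t_*$ outside $\mathsf E$. Hence $\Lambda_{t_*-}\le\Lambda'_{t_*}+m<z$, and \eqref{eq:adm} applies to $(t_*,z)$.

If $X_{t_*}+\Lambda_{t_*}\le z$ and $\mathsf E$ does not occur, then \eqref{eq:order} gives $X'_{t_*}\le c-\epsilon+R<0$. So the whole event in \eqref{eq:adm} is contained in $\{\tau'\le t_*\}\cup\mathsf E$. This gives $z\le\Lambda'_{t_*}+m$, contradicting $c>m$. We conclude that $\Lambda\le\Lambda'+c$ on $[t_0,T]$, and we let $c\downarrow m$.
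\end{proof}

Take $t_0=0$, $\zeta=\zeta'$ and $\mathsf E=\emptyset$. For an admissible solution $\Lambda$ for $y$ and any solution $\Lambda'$ for $y'$, we obtain
\begin{equation}\label{eq:strict}
y'<y\ \text{ on }[0,t]\quad\Longrightarrow\quad\Lambda_t\le\Lambda'_t .
\end{equation}
Define the envelopes
\[
\Phi^+_t(y)=\inf_{\epsilon>0}\Phi_t(y-\epsilon),\qquad \Phi^-_t(y)=\sup_{\epsilon>0}\Phi_t(y+\epsilon).
\]

\begin{lemma}\label{lem:env}
\begin{enumerate}
\item[(a)] Every admissible solution $\Lambda$ for $y$ satisfies $\Phi^-(y)\le\Lambda\le\Phi^+(y)$.
\item[(b)] If $y'\le y$ on $[0,t]$, then $\Phi^\pm_t(y)\le\Phi^\pm_t(y')$. In particular $\Phi^\pm_t(y)$ depends only on $y|_{[0,t]}$.
\item[(c)] For uniform convergence on $[0,t]$, the map $\Phi^+_t$ is upper semicontinuous and $\Phi^-_t$ is lower semicontinuous.
\item[(d)] We have $\Phi^+(y)\in\cM$, and $\Phi^+$ is progressively measurable.
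\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:strict} and Lemma \ref{lem:least}. If $y'<y+\epsilon/2$ on $[0,t]$, then \eqref{eq:strict} gives
\[
\Phi^+_t(y)\le\Phi_t(y-\epsilon/2)\le\Phi_t(y'-\epsilon),\qquad
\Phi_t(y+\epsilon)\le\Phi_t(y'+\epsilon/2)\le\Phi^-_t(y').
\]
These inequalities imply (b) and (c). A non-decreasing function is right-continuous exactly when it is upper semicontinuous, so $\cM$ is closed under pointwise infima. Thus $\Phi^+(y)\in\cM$. By (b) and (c), $\Phi^+$ is a right-continuous adapted process on path space, which proves (d).
\end{proof}

We call $y$ \emph{regular} if $\Phi^+_q(y)=\Phi^-_q(y)$ for every rational $q>0$. By (a), (d) and right-continuity,
\begin{equation}\label{eq:regular}
\text{for regular $y$, the only admissible solution is }\Phi(y)=\Phi^+(y).
\end{equation}
The idea of studying shifts of the minimal solution comes from Cuchiero, Rigger and Svaluto-Ferro \cite{CRS}, who obtain convergence of particle systems after almost every shift of the initial condition. Our task is to show that, with common noise, the particular shift $0$ is almost surely good.

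\subsubsection{A Gaussian inequality}
The following lemma lets us dispense with any bound on the initial density.

\begin{lemma}\label{lem:gauss}
Let $G$ be the value at time $1$ of a standard Brownian motion, let $M$ be its maximum on $[0,1]$, and let $\Theta$ be an independent exponential variable of mean $1$. For all $a\in\R$ and $\kappa\ge3$,
\[
(\kappa+1)\,\bP(M\ge a,\ G<a-\kappa)\le\bP(a\le M<a+\Theta).
\]
\end{lemma}

\begin{proof}
The probability on the left equals $\bP(G>|a|+\kappa)$. For $a\ge0$ this is the reflection principle, and for $a<0$ the condition $M\ge a$ is void. It is therefore at most
\[
e^{-(|a|+\kappa)^2/2}\le e^{-(|a|+1)^2/2}\,e^{-(\kappa^2-1)/2}.
\]
The right side of the claim equals $\bE[e^{-(M-a)};M\ge a]$. Restrict to $a^+\le M\le a^++1$ and use that $M$ has the law of $|G|$. This gives the lower bound
\[
e^{-1-a^-}\sqrt{2/\pi}\;e^{-(a^++1)^2/2}\ge\tfrac14e^{-(|a|+1)^2/2}.
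\]
Finally, $(\kappa+1)e^{-(\kappa^2-1)/2}\le4e^{-4}<\frac14$ for $\kappa\ge3$.
\end{proof}

\subsubsection{Changes of measure}
Let $(\cF^W_t)$ be the augmented filtration of $W$.

\begin{lemma}\label{lem:girsanov}
\begin{enumerate}
\item[(a)] Let $\Lambda$ be an adapted process with paths in $\cM$, and define $y$ by \eqref{eq:y}. For every $T$ there is a probability $\QQ$, equivalent to $\PP$ on $\cF_T$, under which $y=\int_0^\cdot\rho\,d\widehat W$ on $[0,T]$ for an $(\cF_t)$-Brownian motion $\widehat W$.
\item[(b)] Let $f\in L^2(\cF^W_\infty)$, and let $g_t$ be $\cF^W_t$-measurable with $\sup_{t\le1}\EE g_t^2<\infty$. Then $\EE[fg_t]-\EE f\,\EE g_t\to0$ as $t\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Variation of constants gives $|y_t|\le\alpha+2\sup_{s\le t}|w_s|$. The supremum has Gaussian tails. Hence $\lambda(\Lambda-y)/\rho$ satisfies Novikov's condition on each interval of a sufficiently fine partition of $[0,T]$. Girsanov's theorem then applies \cite[Theorem 3.5.1 and Corollary 3.5.14]{KS}.

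(b) The difference equals $\EE[(\EE[f\mid\cF^W_t]-\EE f)\,g_t]$. Backward martingale convergence and Blumenthal's law give $\EE[f\mid\cF^W_t]\to\EE f$ in $L^2$.
\end{proof}

\subsection{Uniqueness for the controlled equation}

\begin{theorem}\label{thm:regular}
The path $w=\int_0^\cdot\rho\,dW$ is almost surely regular.
\end{theorem}

\begin{proof}
Fix $T>0$. We show that $\Phi^+_T(w)=\Phi^-_T(w)$ almost surely. For $0<t<T\wedge1$, put
\[
r=\Big(\int_0^t\sigma(s)^2ds\Big)^{1/2},\qquad h_s=13\,r\min(s/t,1).
\]
By $\mathbf{H_3}$, $r$ is comparable to $\sqrt t$.

\textbf{Step 1: Pathwise estimate.} We claim that, for all sufficiently small $t$ and every continuous path $y$,
\begin{equation}\label{eq:key}
\sup_{s\le t}|y_s|\le r\quad\Longrightarrow\quad\Phi^+_T(y)\le\Phi^-_T(y-h)+2r .
\end{equation}
Let $\Lambda=\Phi(y-r)$ and $\Lambda'=\Phi(y+r-h)$, and let $X,I,\tau$ and $X',I',\tau'$ be the associated objects. By the definition of the envelopes, it suffices to prove $\Lambda_T\le\Lambda'_T+2r$. The main task is to show that few particles are absorbed by time $t$ in the first system but not in the second.

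Put
\[
G=-Z_t/r,\qquad M=\max_{s\le t}(-Z_s)/r,\qquad \Omega_t=\Big\{\sup_{s\le t}|Z_s|\le1\Big\}.
\]
The pair $(G,M)$ has the law in Lemma \ref{lem:gauss} and is independent of $\xi$. Assume $15r\le1$. Gronwall's lemma gives a constant $C_1$, depending only on $b$, $\lambda$ and $\alpha$, such that
\[
|I_s|,\ |I'_s|\le C_1t(1+\xi)\qquad\text{on }\Omega_t,\text{ for }s\le t .
\]
Take $t$ so small that also
\begin{equation}\label{eq:small}
\alpha\bP(\Omega_t^c)\le r,\qquad 2(\alpha+3)C_1t\le r,\qquad 2\lambda e^{\lambda T}(\alpha+1)t\le r .
\end{equation}
These conditions do not involve $y$. On $\Omega_t$, for $s\le t$ and $u\le\alpha$, we have
\begin{align}
X_s+\Lambda_s\le u\quad&\Longrightarrow\quad\xi\le u+3r+rM,\label{eq:U}\\
\xi\le\Lambda'_t+10r+rG\quad&\Longrightarrow\quad X'_t\le0.\label{eq:V}
\end{align}
Indeed, the hypothesis of \eqref{eq:U} gives $\xi\le u+rM+2r+C_1t(1+\xi)$. This forces $1+\xi\le2(\alpha+3)$, and hence $C_1t(1+\xi)\le r$. The hypothesis of \eqref{eq:V} gives $\xi\le\alpha+2$, so $|I'_t|\le r$. Then
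\[
X'_t=\xi-rG+y_t+r-13r-\Lambda'_t+I'_t\le\xi-rG-10r-\Lambda'_t\le0 .
\]

Let $0<u\le\Lambda_t$, and apply \eqref{eq:adm} at the first time at which $\Lambda\ge u$. This yields
\[
u\le\alpha\bP\big(X_s+\Lambda_s\le u\text{ for some }s\le t\big).
\]
Using \eqref{eq:U}, \eqref{eq:V} and \eqref{eq:small}, we obtain
\begin{align}
\alpha\bP(\xi\le u+3r+rM)&\ge u-r\qquad\text{for all real }u\le\Lambda_t,\label{eq:F1}\\
\alpha\bP(\xi\le\Lambda'_t+10r+rG)&\le\Lambda'_t+r.\label{eq:F2}
\end{align}
The first inequality is trivial for $u\le0$.

Now define
\[
z=\min(\Lambda_t,\Lambda'_t+4r),\qquad \kappa=7+\frac{\Lambda'_t-z}{r}\ge3,\qquad A=\frac{\xi-z}{r}-3 .
\]
Let $\Theta$ be an independent exponential variable of mean $1$, and consider the events
\[
\mathsf U=\{A\le M\},\qquad \mathsf U_-=\{A\le M-\Theta\},\qquad \mathsf V=\{A\le\kappa+G\}.
\]
Averaging \eqref{eq:F1} over $u=z-r\Theta$ gives $\alpha\bP(\mathsf U_-)\ge z-2r$. The event $\mathsf V$ is the one in \eqref{eq:F2}. Lemma \ref{lem:gauss}, applied conditionally on $A$, gives
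\[
(\kappa+1)\bP(\mathsf U\setminus\mathsf V)\le\bP(\mathsf U)-\bP(\mathsf U_-)\le\bP(\mathsf U\setminus\mathsf V)+\bP(\mathsf V)-\bP(\mathsf U_-).
\]
Therefore
\[
0\le\kappa\,\alpha\bP(\mathsf U\setminus\mathsf V)\le\Lambda'_t-z+3r=(\kappa-4)r .
\]
This has two consequences. First, $z\le\Lambda'_t+3r$, so $z=\Lambda_t$. Second, $\alpha\bP(\mathsf U\setminus\mathsf V)\le r$.

Let $\mathsf E=(\mathsf U\setminus\mathsf V)\cup\Omega_t^c$, so that $m=\alpha\bP(\mathsf E)\le2r$. Suppose that $\mathsf E$ does not occur and $\tau\le t$. Then $X_\tau+\Lambda_\tau\le z$, so $\mathsf U$ occurs by \eqref{eq:U}. Hence $\mathsf V$ occurs, and $\tau'\le t$ by \eqref{eq:V}.

We can now apply Proposition \ref{prop:comp} with $t_0=t$ and $\eta=0$. On $[t,T]$ the two driving paths differ by $\epsilon=11r$. Since $v-v'\le\alpha+1$, \eqref{eq:small} gives $R\le r$. Thus $\epsilon>m+R$ and $\Lambda_T\le\Lambda'_T+2r$, which proves \eqref{eq:key}.

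\textbf{Step 2: Cost of the control.} Put $\theta_s=13r/(t\rho(s))$ for $s\le t$, and
\[
\mathcal E_t=\exp\Big(-\int_0^t\theta_s\,dW_s-\frac12\int_0^t\theta_s^2\,ds\Big).
\]
This variable is $\cF^W_t$-measurable, has mean $1$, and satisfies $\EE\mathcal E_t^2\le\exp(169c_0^{-4})$. By the Cameron--Martin formula and Lemma \ref{lem:girsanov}(b),
\begin{equation}\label{eq:cost}
\EE\big[\Phi^-_T(w-h)-\Phi^-_T(w)\big]=\EE\big[\Phi^-_T(w)\,\mathcal E_t\big]-\EE\,\Phi^-_T(w)\longrightarrow0\qquad(t\downarrow0).
\end{equation}
The integrand on the left is non-negative by Lemma \ref{lem:env}(b).

\textbf{Step 3: Conclusion.} Put $f=\Phi^+_T(w)-\Phi^-_T(w)\ge0$ and $\mathcal A_t=\{\sup_{s\le t}|w_s|\le r\}$. By \eqref{eq:key} and \eqref{eq:cost}, $\EE[f\mathbf 1_{\mathcal A_t}]\to0$ as $t\downarrow0$. Lemma \ref{lem:girsanov}(b) then gives $\EE f\cdot\PP(\mathcal A_t)\to0$. By $\mathbf{H_3}$ and Brownian scaling, $\inf_t\PP(\mathcal A_t)>0$. Hence $f=0$ almost surely.
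\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\textbf{Step 1: Reduction to a scalar equation.} The event $\{\Phi^+_q=\Phi^-_q\}$ depends only on the path up to time $q$. Theorem \ref{thm:regular} and Lemma \ref{lem:girsanov}(a) therefore show that
\begin{equation}\label{eq:yreg}
\text{for every adapted $\Lambda$ with paths in $\cM$, the process $y$ in \eqref{eq:y} is a.s.\ regular.}
\end{equation}
If $\Lambda$ is an admissible weak solution, then $\Lambda=\Phi^+(y)$ by \eqref{eq:regular}. Hence $y$ solves
\begin{equation}\label{eq:sde}
dy_t=\lambda\big(\Phi^+_t(y)-y_t\big)\,dt+\rho(t)\,dW_t,\qquad y_0=0 .
\end{equation}
Conversely, let $y$ be an adapted solution of \eqref{eq:sde}. Then \eqref{eq:yreg} and \eqref{eq:regular} show that $\Lambda=\Phi^+(y)$ is an admissible weak solution of \eqref{eq:main}.

The drift in \eqref{eq:sde} is progressively measurable and has linear growth. So a weak solution of \eqref{eq:sde} exists by Girsanov's theorem, as in \cite[Proposition 5.3.6]{KS}. We next prove pathwise uniqueness.

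\textbf{Step 2: A maximal inequality.} Let $y^1,y^2$ solve \eqref{eq:sde} on the same filtered space with the same $W$. Fix $T$, and put
\[
S=T\wedge\inf\{t:y^1_t\ne y^2_t\},\qquad k_s=(s-S)^+ .
\]
For $\delta\le1$ and $\epsilon>0$, define
\[
H_\delta(\epsilon)=\int_S^{S+\delta}\big(\Phi^+_s(y^1-\epsilon k)-\Phi^+_s(y^1+\epsilon k)\big)\,ds .
\]
By Lemma \ref{lem:env}(b), the integrand is non-negative and non-decreasing in $\epsilon$. Let $\QQ$ be the measure of Lemma \ref{lem:girsanov}(a) for $y^1$ on $[0,T+1]$. We claim that
\begin{equation}\label{eq:HL}
\QQ\Big(\sup_{\epsilon>0}\frac{H_\delta(\epsilon)}{\epsilon}>\alpha\,\delta^{5/4}\Big)\le C\delta^{1/4}.
\end{equation}
By monotonicity, the supremum may be taken over rational $\epsilon$.

Condition on $\cF_S$ under $\QQ$. The process $(y^1_{S+s}-y^1_S)_{s\le\delta}$ is then a Gaussian martingale with variance density $\rho(S+s)^2$. Put
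\[
\gamma=\frac1{\varrho}\int_S^{S+\delta}\rho(s)^{-2}\,dy^1_s,\qquad \varrho=\int_S^{S+\delta}\rho(s)^{-2}\,ds .
\]
The variable $\gamma$ has variance $1/\varrho$, and its covariance with $y^1_{S+s}-y^1_S$ is $s/\varrho$. Hence $\gamma$ is conditionally independent of the path $p=(y^1-\gamma k)|_{[0,S+\delta]}$. Its conditional density is bounded by $\sqrt{\varrho/2\pi}\le C\sqrt\delta$.

For fixed $S$ and $p$, the function
\[
g(x)=\frac1{\alpha\delta}\int_S^{S+\delta}\Phi^+_s(p+xk)\,ds
\]
is non-increasing with values in $[0,1]$, and $H_\delta(\epsilon)=\alpha\delta\,(g(\gamma-\epsilon)-g(\gamma+\epsilon))$. The measure $-dg$ has mass at most $1$. The weak type Hardy--Littlewood inequality therefore gives
\[
\operatorname{Leb}\Big\{x:\ \sup_{\epsilon>0}\frac{g(x-\epsilon)-g(x+\epsilon)}{\epsilon}>a\Big\}\le\frac Ca .
\]
Taking $a=\delta^{1/4}$ and using the bound on the density of $\gamma$ proves \eqref{eq:HL}.

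\textbf{Step 3: Pathwise uniqueness.} By \eqref{eq:HL} and the Borel--Cantelli lemma, almost surely there is a $\delta_0\in\{2^{-n}:n\ge0\}$ such that $2\lambda\alpha\delta_0^{1/4}<1$ and
\[
H_\delta(\epsilon)\le\alpha\,\delta^{5/4}\epsilon\qquad\text{for all }\delta=2^{-n}\le\delta_0\text{ and all }\epsilon>0 .
\]
Since $y^1=y^2$ on $[0,S]$, variation of constants in \eqref{eq:sde} gives
\begin{equation}\label{eq:diff}
|y^2_{S+s}-y^1_{S+s}|\le\lambda\int_S^{S+s}\big|\Phi^+_u(y^2)-\Phi^+_u(y^1)\big|\,du .
\end{equation}
In particular,
\[
\epsilon_*:=\sup_{0<s\le\delta_0}\frac{|y^2_{S+s}-y^1_{S+s}|}{s}\le\lambda\alpha<\infty .
\]
Suppose that $\epsilon_*>0$. On $[0,S+\delta_0]$, both $y^1$ and $y^2$ lie between $y^1-\epsilon_*k$ and $y^1+\epsilon_*k$. Given $s\in(0,\delta_0]$, choose $\delta=2^{-n}\le\delta_0$ with $\delta/2<s\le\delta$. By Lemma \ref{lem:env}(b), the right side of \eqref{eq:diff} is at most
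\[
\lambda H_\delta(\epsilon_*)\le2\lambda\alpha\delta_0^{1/4}\,\epsilon_*s .
\]
Dividing by $s$ and taking the supremum gives $\epsilon_*<\epsilon_*$, which is impossible. So $y^1=y^2$ on $[0,S+\delta_0]$, and this forces $S=T$. Since $T$ is arbitrary, pathwise uniqueness holds for \eqref{eq:sde}.

\textbf{Step 4: End of the proof.} By the Yamada--Watanabe theorem \cite[Theorem IV.1.1]{IW}, equation \eqref{eq:sde} has a strong solution, and every solution is the same measurable function of $W$. By Step 1, the same holds for admissible weak solutions of \eqref{eq:main}. Lemma \ref{lem:jump} in Appendix \ref{app:jump} shows that they are physical. This proves (i) and (ii).

If $b$ does not depend on $x$, we may take $\lambda=0$, so that $y=w$. Part (iii) then follows from Theorem \ref{thm:regular}, \eqref{eq:regular} and part (i).
\end{proof}

\section{Convergence of the particle system}\label{sec:chaos}

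\subsection{Stability with respect to the input}
Let $d_T$ be the Prokhorov distance between laws on $C([0,T])$ with the supremum norm. As before, $\Phi^\pm$ are the envelopes for $\zeta=\xi+Z$.

\begin{lemma}\label{lem:stab}
Let $T,\epsilon,\eta>0$ satisfy $\eta(\alpha+1+\lambda Te^{\lambda T})<\epsilon$. If the laws of $\zeta'$ and $\xi+Z$ are at $d_T$-distance less than $\eta$, then every admissible solution $\Lambda$ for $(\zeta',y)$ satisfies
\[
\Phi^-_t(y+\epsilon)-\epsilon\le\Lambda_t\le\Phi^+_t(y-\epsilon)+\epsilon,\qquad t\le T .
\]
\end{lemma}

\begin{proof}
By Strassen's theorem, $\zeta'$ and $\xi+Z$ can be coupled so that they are within $\eta$ on $[0,T]$ outside an event of probability at most $\eta$. Apply Proposition \ref{prop:comp} with $t_0=0$, first to the pair $(\Lambda,\Phi(y-\epsilon))$ and then to the pair $(\Phi(y+\epsilon),\Lambda)$. Conclude using $\Phi^-\le\Phi\le\Phi^+$ and $\alpha\eta<\epsilon$.
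\end{proof}

\subsection{Proof of Theorem \ref{thm:chaos}}

\begin{proof}
\textbf{Step 1: Bounds for the approximations.} Define $y^N$ from $(w,\Lambda^N)$ by \eqref{eq:y}. For the particle system, let $\bP^N$ be the empirical measure of the paths $\xi^{N,i}+Z^i$. Then $\Lambda^N$ is a solution for the input with law $\bP^N$ and path $y^N$.

This solution is admissible. Indeed, let $0<x<\Delta\Lambda^N_t$ and $j=\lfloor Nx/\alpha\rfloor$. By \eqref{eq:cascade}, at least $j+1$ particles have $\tau^i\ge t$ and $X^i_{t-}\le x$. Their total weight is at least $\alpha(j+1)/N>x$.

For a bounded continuous function $F$ on path space, $\int F\,d\bP^N$ has conditional variance $O(1/N)$ given $\cF_0$. Its conditional mean is $\frac1N\sum_i\bar F(\xi^{N,i})$, where $\bar F(x)=\bE F(x+Z)$. Hence $\bP^N$ converges weakly, in probability, to the law of $\xi+Z$.

In the second case of the theorem, let $\bP^N$ be the law of $\xi_N+Z$, where $\xi_N$ has law $\mu_N$ and is independent of $Z$. The same two facts hold. In both cases, Lemma \ref{lem:stab} shows that for all $T$ and $\epsilon$, with probability tending to one,
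\begin{equation}\label{eq:sandwich}
\Phi^-_t(y^N+\epsilon)-\epsilon\le\Lambda^N_t\le\Phi^+_t(y^N-\epsilon)+\epsilon,\qquad t\le T .
\end{equation}

\textbf{Step 2: Identification of limit points.} Equip $\cM$ with the metric of $L^1(e^{-t}dt)$. It is compact by Helly's theorem, and convergence in $\cM$ implies convergence almost everywhere. Let $(\bar w,\bar\Lambda)$ be a limit in law of a subsequence of $(w,\Lambda^N)$. Define $\bar y$ from $(\bar w,\bar\Lambda)$ by \eqref{eq:y}. The map $(w,\Lambda)\mapsto y$ is continuous.

For each $t$, the increments of $w$ after time $t$ are independent of $(w_s,\int_0^s\Lambda^N_u\,du)_{s\le t}$. This property passes to the limit. Consider the usual augmentation of the filtration generated by $(\bar w_s,\int_0^s\bar\Lambda_u\,du)_{s\ge0}$. In it, $\bar\Lambda$ is adapted and $\bar W=\int_0^\cdot\rho^{-1}d\bar w$ is a Brownian motion. By \eqref{eq:yreg}, $\bar y$ is almost surely regular.

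By Lemma \ref{lem:env}(c) and Fatou's lemma, the bounded functional
\[
(y,\ell)\longmapsto\int_0^T\Big[\big(\ell_t-\Phi^+_t(y-\epsilon)-\epsilon\big)^++\big(\Phi^-_t(y+\epsilon)-\epsilon-\ell_t\big)^+\Big]dt
\]
is lower semicontinuous. By \eqref{eq:sandwich} and the portmanteau theorem, it vanishes almost surely at $(\bar y,\bar\Lambda)$. Let $\epsilon\downarrow0$ and $T\uparrow\infty$ along sequences. Lemma \ref{lem:env}(b) and (c) give
\[
\Phi^-_t(\bar y)\le\bar\Lambda_t\le\Phi^+_t(\bar y)\qquad\text{for almost every }t .
\]
The two bounds are non-decreasing in $t$ and agree at positive rationals, so they agree almost everywhere. By right-continuity, $\bar\Lambda=\Phi^+(\bar y)$. Hence $\bar y$ solves \eqref{eq:sde}, and $\bar\Lambda=\mathsf F(\bar w)$, where $\mathsf F$ is the measurable solution map of Theorem \ref{thm:main}.

\textbf{Step 3: Convergence in probability.} We have shown that $(w,\Lambda^N)$ converges in law to $(w,\mathsf F(w))$. Write $\|\cdot\|$ for the norm of $L^1(e^{-t}dt)$. Given $\epsilon>0$, choose a bounded continuous map $\mathsf F_\epsilon$ into this space with $\EE\|\mathsf F(w)-\mathsf F_\epsilon(w)\|\le\epsilon$. Then $\limsup_N\EE\|\Lambda^N-\mathsf F_\epsilon(w)\|\le\epsilon$, and so $\limsup_N\EE\|\Lambda^N-\mathsf F(w)\|\le2\epsilon$. This proves \eqref{eq:conv}.
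\end{proof}

\appendix

\section{The least solution}\label{app:least}

For the equation without drift and common noise, Lemma \ref{lem:least} is due to Cuchiero, Rigger and Svaluto-Ferro \cite{CRS}. We give a proof for arbitrary inputs.

\begin{proof}[Proof of Lemma \ref{lem:least}]
The set $\mathcal S=\{\ell\in\cM:\Gamma[\ell]\le\ell\}$ contains the constant $\alpha$, and its pointwise infimum $\Lambda$ lies in $\cM$. We follow Tarski's fixed point argument. By Lemma \ref{lem:ode}, $\Gamma[\Lambda]\le\Gamma[\ell]\le\ell$ for all $\ell\in\mathcal S$. So $\Gamma[\Lambda]\le\Lambda$. Applying $\Gamma$ again shows that $\Gamma[\Lambda]\in\mathcal S$, and hence $\Gamma[\Lambda]=\Lambda$. Every solution lies in $\mathcal S$, so $\Lambda$ is the least one.

Suppose that $\Delta\Lambda_t>J_t$ for some $t$. Then there is $x\in(0,\Delta\Lambda_t)$ with
\[
\alpha\bP(\tau\ge t,\ X_{t-}\le x)<x .
\]
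For $\delta\in(0,1]$, let $\ell^\delta\in\cM$ equal $\Lambda_{t-}+x$ on $[t,t+\delta)$ and $\Lambda$ elsewhere. Since $\ell^\delta\le\Lambda$, we have $\Gamma[\ell^\delta]\le\Lambda=\ell^\delta$ outside $[t,t+\delta)$. On $[t,t+\delta)$, the function $\Gamma[\ell^\delta]$ agrees with the right-continuous function $\Gamma[\ell^1]$, and
\[
\Gamma[\ell^1]_t=\Lambda_{t-}+\alpha\bP(\tau\ge t,\ X_{t-}\le x)<\Lambda_{t-}+x .
\]
Hence $\ell^\delta\in\mathcal S$ for small $\delta$. But $\ell^\delta_t<\Lambda_t$, which contradicts the definition of $\Lambda$.
\end{proof}

\section{The lower bound on jumps}\label{app:jump}

Versions of the next lemma appear in \cite{HLS,LS1}. We include a proof that covers our hypotheses.

\begin{lemma}\label{lem:jump}
Every weak solution of \eqref{eq:main} satisfies, almost surely, $\Delta\Lambda_t\ge J_t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For bounded continuous $\varphi$, the process $t\mapsto\bE[\varphi(X_{t-});\tau\ge t]$ is adapted and left-continuous. Hence $\bP(\tau\ge t,X_{t-}\le x)$ is predictable for each $x$. By right-continuity in $x$, the infimum in \eqref{eq:J} may be taken over rationals, so $J$ is predictable. By the optional section theorem, it suffices to show that $\Delta\Lambda_S\ge J_S$ almost surely for each bounded stopping time $S$.

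Write $\tilde w_s=w_{S+s}-w_S$. Almost surely $\liminf_{s\downarrow0}\tilde w_s/s=-\infty$. Fix an outcome for which this holds, and suppose that $\Delta\Lambda_S<J:=J_S$. From now on $S$, $w$ and $\Lambda$ are frozen. We have $0<J\le\alpha$, and the definition of $J$ gives
\begin{equation}\label{eq:super}
\alpha\bP(\tau\ge S,\ X_{S-}\le x\wedge J)\ge x\wedge J\qquad\text{for all }x\in\R .
\end{equation}
For $s\le1$, put
\[
\tilde Z_s=Z_{S+s}-Z_S,\qquad \mathsf B_s=\Big\{\sup_{u\le s}|\tilde Z_u|\le1\Big\},\qquad d_s=\Lambda_{S+s}-\Lambda_{S-}.
\]
On $\{\tau\ge S\}$ we have $X_{S-}\ge0$. So on $\mathsf B_s\cap\{\tau\ge S,\ X_{S-}\le\alpha\}$, Gronwall's lemma bounds $X$ on $[S,S+s]$ by a constant that depends only on the frozen data. On this event,
\[
X_{S+s}\le X_{S-}+\tilde Z_s-a_s,\qquad a_s:=d_s-\tilde w_s-Cs .
\]
It follows that, on $\mathsf B_s$, the conditions $\tau\ge S$ and $X_{S-}\le(a_s-\tilde Z_s)\wedge J$ imply $S\le\tau\le S+s$. Under $\bP$, the process $\tilde Z$ is independent of $(X_{S-},\mathbf 1_{\{\tau\ge S\}})$. Since $d_s=\alpha\bP(S\le\tau\le S+s)$, \eqref{eq:super} yields
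\[
d_s\ge\bE\big[(a_s-\tilde Z_s)\wedge J\big]-\alpha\bP(\mathsf B_s^c)
=a_s-\bE\big[(a_s-\tilde Z_s-J)^+\big]-\alpha\bP(\mathsf B_s^c).
\]
As $s\downarrow0$ we have $a_s\to\Delta\Lambda_S<J$, so the last two terms are $o(s)$. Therefore $\tilde w_s\ge-Cs-o(s)$, which is a contradiction.
\end{proof}

\end{document}
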